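# Outliers of $A+U^*BU$ from the power method and the law of inertia

Claude

*Autonomous unpublished manuscript*

**Abstract.** Belinschi, Bercovici, Capitaine and Février proved that the outliers of a spiked sum $A_N+U_N^*B_NU_N$, with $U_N$ Haar unitary, are the preimages of the spikes under the subordination functions of free convolution. We give a short proof that quotes no theorem of random matrix theory. In particular, it uses neither strong nor ordinary asymptotic freeness. The only probabilistic estimate is concentration on the sphere. The proof also gives an exact formula for the number of eigenvalues to the right of a point in a spectral gap.

## 1. Results and context

### Setting

Throughout, $A_N$ and $B_N$ are deterministic Hermitian $N\times N$ matrices. Their empirical spectral measures converge weakly to compactly supported probability measures $\mu$ and $\nu$, which may be point masses. The matrix $U_N$ is Haar unitary. We write

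$$X_N=A_N+U_N^*B_NU_N,\qquad K=\operatorname{supp}(\mu\boxplus\nu),\qquad G_\tau(z)=\int\frac{d\tau(t)}{z-t},\qquad G=G_{\mu\boxplus\nu}.$$

The normalized trace is $\operatorname{tr}$, and the spectral radius is $r(\cdot)$. Eigenvalues are always counted with multiplicity.

Apart from textbook linear algebra and complex analysis, we quote two facts.

**Subordination** ([Voi], [Bia]; see [BB, Theorem 4.1]). There are analytic maps $\omega_1,\omega_2:\mathbb C^+\to\mathbb C^+$ such that

$$G_\mu(\omega_1(z))=G_\nu(\omega_2(z))=G(z),\qquad \omega_1(z)+\omega_2(z)=z+\frac1{G(z)}. \tag{1}$$

These functions are needed to state the theorem. Lemma 5 below extends them to $\mathbb R\setminus K$, with values in $\mathbb R\cup\{\infty\}$.

**Lévy's inequality** (see [Ver, Theorem 5.1.4]). Let $\xi$ be uniform on the unit sphere of a $d$-dimensional Hilbert space, and let $h$ be a complex-valued $\Lambda$-Lipschitz function on that sphere. Then, for an absolute constant $c_0>0$,

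$$\mathbb P\big(|h(\xi)-\mathbb Eh(\xi)|>t\big)\le 4e^{-c_0dt^2/\Lambda^2}. \tag{2}$$

### The outlier theorem

We say that $(A_N)$ is *spiked* if there are finitely many points $\theta\in\mathbb R\setminus\operatorname{supp}\mu$, called spikes, with two properties:

- for large $N$, each spike $\theta$ is an eigenvalue of $A_N$ of fixed multiplicity $m_A(\theta)$;
- the largest distance from the other eigenvalues of $A_N$ to $\operatorname{supp}\mu$ tends to $0$.

The set of spikes may be empty. Put $m_A=0$ at all other points of $\mathbb R\cup\{\infty\}$. Define the same notions for $(B_N)$ and $\nu$.

**Theorem 1** ([BBCF1], [BBCF2]). *Let $(A_N)$ and $(B_N)$ be spiked. For $\rho\in\mathbb R\setminus K$ put*

$$m(\rho)=m_A(\omega_1(\rho))+m_B(\omega_2(\rho)),$$

*and let $O=\{\rho\in\mathbb R\setminus K: m(\rho)>0\}$. Then $O$ has no accumulation point in $\mathbb R\setminus K$, and almost surely the following hold.*

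*(a) For every $\rho\in\mathbb R\setminus K$, all small enough $\varepsilon>0$ and all large enough $N$, the matrix $X_N$ has exactly $m(\rho)$ eigenvalues in $(\rho-\varepsilon,\rho+\varepsilon)$.*

*(b) For all $\eta,\varepsilon>0$ and all large enough $N$, every eigenvalue $\lambda$ of $X_N$ with $\operatorname{dist}(\lambda,K)\ge\eta$ satisfies $|\lambda-\rho|<\varepsilon$ for some $\rho\in O$ with $\operatorname{dist}(\rho,K)\ge\eta$.*

The main theorem of [BBCF1], Theorem 4.1 there, is the case $m_B\equiv0$. Its first assertion is (a) for $\rho\in O$. Its second assertion, stated for almost all $\eta$, follows from (b) for every $\eta$ outside the countable set $\{\operatorname{dist}(\rho,K):\rho\in O\}$. The version with spikes in both matrices is the eigenvalue part of [BBCF2, Theorem 2.1]. We do not treat the eigenvector and multiplicative results that were added in [BBCF2].

We deduce Theorem 1 from a counting formula. For a Hermitian matrix $M$, let $n_M(x)$ be the number of eigenvalues of $M$ in $(x,\infty)$.

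**Theorem 2.** *Let $x\in\mathbb R\setminus K$ satisfy $G(x)\ne0$ and*

$$\liminf_N\operatorname{dist}(\omega_1(x),\operatorname{sp}A_N)>0,\qquad \liminf_N\operatorname{dist}(\omega_2(x),\operatorname{sp}B_N)>0 .$$

*Then almost surely, for all large $N$, we have $x\notin\operatorname{sp}X_N$ and*

$$n_{X_N}(x)=n_{A_N}(\omega_1(x))+n_{B_N}(\omega_2(x))-N\,\mathbf 1_{\{G(x)<0\}}. \tag{3}$$

Theorem 2 does not assume that the sequences are spiked. It allows $o(N)$ outlying eigenvalues of any size in both matrices.

### Previous proofs

Benaych-Georges and Nadakuditi [BGN] treated the extreme eigenvalues when $A_N$ has finite rank. The proof of the general theorem in [BBCF1], [BBCF2] has four stages.

1. Remove the spikes, and apply the strong asymptotic freeness theorem of Collins and Male [CM] to see that the remaining model has no outliers. That theorem rests on the work of Haagerup–Thorbjørnsen [HT] and Male [Mal].
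2. Express the outliers as zeros of a determinant of fixed size, built from the resolvent of the remaining model.
3. Prove an approximate matrix subordination equation for the expected resolvent, using concentration on the unitary group. Identify its limit by asymptotic freeness.
4. Extend the convergence to the real axis and count zeros by Hurwitz's theorem.

The extensions to polynomial models [BBC] and to growing numbers of spikes [Tho] also rely on [CM]. Building on an idea of Noiry [Noi], Cébron, Dahlqvist and Gabriel [CDG] derived the existence of the outliers from asymptotic conditional freeness. Their general theorem does not give the exact count or exclude other outliers. There are newer approaches to strong convergence for Haar unitaries, such as [Par] and [CGV], but each is a substantial argument in its own right.

### What is new

The proof below uses none of the four stages. It proves the absence of outliers in the unspiked model, as the case $m_A\equiv m_B\equiv 0$, instead of assuming it. It works at one real point $x$ at a time and has three parts.

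- The spectral radius of a product of two asymptotically traceless matrices in Haar position is asymptotically at most the product of their $L^2$ norms (Proposition 3).
- If this spectral radius is less than $1$ for the centred resolvents of $A_N$ and $U_N^*B_NU_N$, then Sylvester's law of inertia gives (3) (Lemma 4).
- Differentiating (1) shows that the product of the $L^2$ norms is less than $1$ (Lemma 5).

To my knowledge this proof and formula (3) are new. Its main device is the two-projection estimate in Section 2, which lets a conditioning argument run for much more than $\log N$ steps.

Several ideas come from elsewhere. For free operators, the use of centred resolvents to invert a sum is due to Haagerup [Haa] and Lehner [Leh], and the analogue of Proposition 3 is due to Haagerup and Larsen [HL]. Our two projections imitate the familiar splitting of reduced words by their first letter. Revealing a random matrix one vector at a time is standard in the analysis of message passing [Bol], [RSF]. Çakmak and Opper [ÇO] apply that technique to the same centred resolvents, for a number of steps independent of $N$, to approximate the inverse of a sum of positive definite matrices. There invertibility is known in advance. Formula (3) is an analogue of the exact separation theorems for sample covariance matrices [BS] and deformed Wigner matrices [CDFF].

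## 2. The spectral radius of a centred product

**Proposition 3.** *Let $a_N,b_N$ be deterministic Hermitian $N\times N$ matrices of norm at most $L$. Suppose that, for some $\alpha,\beta\ge0$,*

$$\operatorname{tr}a_N\to0,\qquad \operatorname{tr}b_N\to0,\qquad \operatorname{tr}a_N^2\to\alpha^2,\qquad \operatorname{tr}b_N^2\to\beta^2 .$$

*Then $\limsup_N r(a_NU_N^*b_NU_N)\le\alpha\beta$ almost surely.*

**Proof.** Drop the index $N$ and write $\tilde b=U^*bU$. Fix $\delta>0$, put $k=\lceil(\log N)^2\rceil$, and take $N$ large. For a deterministic unit vector $v_0$, define

$$v_j=\tilde b\,v_{j-1}\quad(j\text{ odd}),\qquad v_j=a\,v_{j-1}\quad(j\ge2\text{ even}).$$

Thus $v_{2k}=(a\tilde b)^kv_0$.

*Step 1: reveal $U$ along the iteration.* We construct orthonormal vectors $e_0,\dots,e_{2k}$ and their images $f_j=Ue_j$. Write

$$E_j=\operatorname{span}(e_i:i<j),\qquad F_j=\operatorname{span}(f_i:i<j),\qquad \mathcal F_j=\sigma(e_i,f_i:i<j).$$

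We maintain the property that $v_j\in E_{j+1}$ and that $v_j$ and $Uv_j$ are $\mathcal F_{j+1}$-measurable.

- If $j$ is even, then $v_j$, which is $v_0$ or $av_{j-1}$, is $\mathcal F_j$-measurable. By Gram–Schmidt, choose a unit vector $e_j\perp E_j$ with $v_j\in E_j+\mathbb Ce_j$. Then reveal $f_j=Ue_j$.
- If $j$ is odd, then $Uv_j=b\,Uv_{j-1}$ is $\mathcal F_j$-measurable. By Gram–Schmidt, choose a unit vector $f_j\perp F_j$ with $Uv_j\in F_j+\mathbb Cf_j$. Then reveal $e_j=U^*f_j$.

If the vector to be orthogonalized already lies in the span, orthogonalize instead the first standard basis vector outside the span. In both cases $v_j\in E_{j+1}$, and $U$ is now known on $E_{j+1}$. So the property is maintained.

Given $\mathcal F_j$, the restriction $U:E_j^\perp\to F_j^\perp$ is Haar distributed. This follows by induction from the following fact, applied to this restriction or to its adjoint. If $W$ is a Haar unitary and $e$ is a fixed unit vector, then $We$ is uniform on the sphere, and given $We$ the restriction $W:e^\perp\to(We)^\perp$ is Haar. Indeed, right multiplication by a unitary fixing $e$ changes neither $We$ nor the law of $W$.

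Consequently, given $\mathcal F_j$:

- for odd $j$, the vector $e_j$ is uniform on the unit sphere of $E_j^\perp$;
- for even $j$, the vector $f_j$ is uniform on the unit sphere of $F_j^\perp$.

*Step 2: two projections.* Let $P$ be the orthogonal projection onto the span of the $e_j$ with $j$ odd, and $Q$ the one for $j$ even. Let $c\in\{a,a^2\}$, let $j$ be odd, and let $i<j$. By Step 1,

$$\mathbb E[\langle e_i,ce_j\rangle\mid\mathcal F_j]=0,\qquad \mathbb E[\langle e_j,ce_j\rangle\mid\mathcal F_j]=\frac{N\operatorname{tr}c-\sum_{l<j}\langle e_l,ce_l\rangle}{N-j}=\operatorname{tr}c+O(k/N).$$

Both inner products are $2\|c\|$-Lipschitz functions of $e_j$. Apply (2) conditionally, with $t=N^{-1/4}$, and take a union bound. Except with probability $O(k^2e^{-c_1\sqrt N})$, where $c_1=c_1(L)>0$, every entry of the Hermitian $k\times k$ matrix

$$\big(\langle e_i,(c-\operatorname{tr}c)e_j\rangle\big)_{i,j\text{ odd}}$$

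is $O(N^{-1/4})$. In that case

$$\|PcP-(\operatorname{tr}c)P\|=O(kN^{-1/4})=o(1).$$

Since $\langle e_i,U^*cUe_j\rangle=\langle f_i,cf_j\rangle$, the same argument with even indices gives $\|QU^*cUQ-(\operatorname{tr}c)Q\|=o(1)$ for $c\in\{b,b^2\}$. All these estimates are uniform in $v_0$.

Now $\|Pa\|^2=\|aP\|^2=\|Pa^2P\|$, and likewise for $Q$ and $\tilde b$. Hence, for large $N$, with probability at least $1-N^{-3}$,

$$\|PaP\|\le\delta,\quad \|Pa\|=\|aP\|\le\alpha+\delta,\qquad \|Q\tilde bQ\|\le\delta,\quad \|Q\tilde b\|=\|\tilde bQ\|\le\beta+\delta. \tag{4}$$

*Step 3: a $2\times2$ recursion.* For $j\le 2k$ we have $v_j=Pv_j+Qv_j$. Let $w_j\in\mathbb R^2$ be the column vector with entries $\|Pv_j\|$ and $\|Qv_j\|$, so that $\|w_j\|=\|v_j\|$. If $v_j=Mv_{j-1}$, the triangle inequality gives, entrywise,

$$w_j\le\begin{pmatrix}\|PMP\|&\|PMQ\|\\ \|QMP\|&\|QMQ\|\end{pmatrix}w_{j-1}.$$

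On the event (4) we therefore have $w_{2i}\le T_\delta\, w_{2i-2}$ for $1\le i\le k$, where

$$T_\delta=\begin{pmatrix}\delta&\alpha+\delta\\ \alpha+\delta&L\end{pmatrix}\begin{pmatrix}L&\beta+\delta\\ \beta+\delta&\delta\end{pmatrix}.$$

As $T_\delta$ has nonnegative entries, it follows that $\|(a\tilde b)^kv_0\|\le\|T_\delta^k\|$.

Apply this with $v_0$ equal to each of the $N$ standard basis vectors. With probability at least $1-N^{-2}$,

$$r(a\tilde b)^k\le\|(a\tilde b)^k\|_{\mathrm{HS}}\le\sqrt N\,\|T_\delta^k\|.$$

We have $N^{1/(2k)}\to1$, and $\|T_\delta^k\|^{1/k}\to r(T_\delta)$ by Gelfand's formula. By Borel–Cantelli, $\limsup_N r(a\tilde b)\le r(T_\delta)$ almost surely. Finally, let $\delta\to0$ along a sequence. Then $r(T_\delta)\to r(T_0)=\alpha\beta$, because

$$T_0=\begin{pmatrix}\alpha\beta&0\\ L(\alpha+\beta)&\alpha\beta\end{pmatrix}.\qquad\square$$

## 3. Inertia

Write $\operatorname{neg}(M)$ for the number of negative eigenvalues of a Hermitian matrix $M$.

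**Lemma 4.** *Let $p,q$ be invertible Hermitian $N\times N$ matrices, and put $a=p^{-1}-I$ and $b=q^{-1}-I$. If $r(ab)<1$, then $p+q-I$ is invertible and*

$$\operatorname{neg}(p+q-I)=\operatorname{neg}(p)+\operatorname{neg}(q).$$

**Proof.** Consider the Hermitian matrices

$$S_t=\begin{pmatrix}ta&-I\\-I&tb\end{pmatrix}\quad(0\le t\le1),\qquad H=\begin{pmatrix}I&I&I\\ I&p^{-1}&0\\ I&0&q^{-1}\end{pmatrix}.$$

If $(u,w)\in\ker S_t$, then $w=t\,au$ and $u=t\,bw$. Thus $w=t^2ab\,w$, which forces $w=0$ and then $u=0$. So every $S_t$ is invertible, and by continuity $\operatorname{neg}(S_1)=\operatorname{neg}(S_0)=N$.

Taking the Schur complement of the first diagonal block shows that $H$ is congruent to $I\oplus S_1$. Taking the Schur complement of the last two shows that $H$ is congruent to $(I-p-q)\oplus p^{-1}\oplus q^{-1}$. By Sylvester's law of inertia, $p+q-I$ is invertible and

$$N=\big(N-\operatorname{neg}(p+q-I)\big)+\operatorname{neg}(p)+\operatorname{neg}(q).\qquad\square$$

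## 4. Subordination on the real line

**Lemma 5.** *The functions $\omega_1,\omega_2$ extend meromorphically to $\mathbb C\setminus K$. Let $x\in\mathbb R\setminus K$.*

*(i) If $\omega_1(x)$ is finite, then $\omega_1'(x)>0$ and $\omega_1(x)\in\mathbb R\setminus\operatorname{supp}\mu$. The same holds for $\omega_2$ and $\nu$.*

*(ii) If $G(x)=0$, then exactly one $\omega_j$ has a pole at $x$. For that one, $G(z)\omega_j(z)\to1$ as $z\to x$.*

*(iii) If $G(x)\neq0$, then both $\omega_j(x)$ are finite. The functions*

$$\phi(t)=\frac1{G(x)(\omega_1(x)-t)}-1,\qquad \psi(t)=\frac1{G(x)(\omega_2(x)-t)}-1$$

*satisfy $\int\phi\,d\mu=\int\psi\,d\nu=0$ and $\int\phi^2d\mu\cdot\int\psi^2d\nu<1$.*

**Proof.** Every analytic map $\mathbb C^+\to\mathbb C^+$ has a unique Nevanlinna representation

$$c+dz+\int\frac{1+tz}{t-z}\,d\sigma(t).$$

Here $c\in\mathbb R$, $d\ge0$, $\sigma$ is a finite positive measure, and $d$ and $\sigma$ are not both zero. By (1), the measures $\sigma_1,\sigma_2$ of $\omega_1,\omega_2$ add up to the measure of $z+1/G(z)$.

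The set $Z$ of zeros of $G$ in $\mathbb R\setminus K$ has no accumulation point there. The function $z+1/G(z)$ is analytic and real on $\mathbb R\setminus(K\cup Z)$. By Stieltjes inversion its measure is carried by $K\cup Z$, and hence so are $\sigma_1$ and $\sigma_2$. The representation therefore extends $\omega_j$ meromorphically to $\mathbb C\setminus K$, with poles only in $Z$. At a point $x\in\mathbb R\setminus K$ that is not a pole, $\omega_j(x)$ is real and

$$\omega_j'(x)=d_j+\int\frac{1+t^2}{(t-x)^2}\,d\sigma_j(t)>0 .$$

(i) Near $\omega_1(x)$, the function $\omega_1$ has an analytic local inverse that preserves the real line and the upper half-plane. Thus $G\circ\omega_1^{-1}$ continues $G_\mu$ analytically, with real values, across an interval around $\omega_1(x)$. By Stieltjes inversion, $\mu$ gives that interval no mass.

(ii) At least one $\omega_j$ has a pole at $x$, because $1/G$ does. If $\omega_1$ has a pole, then $G\omega_1=\omega_1G_\mu(\omega_1)\to1$, and similarly for $\omega_2$. Since $G\omega_1+G\omega_2=zG+1\to1$, they cannot both have a pole.

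(iii) Both $\omega_j(x)$ are finite because $x\notin Z$. By (i) and analytic continuation, (1) holds near $x$. Hence $\int\phi\,d\mu=G_\mu(\omega_1(x))/G(x)-1=0$, and likewise $\int\psi\,d\nu=0$. Differentiating (1) at $x$ gives

$$G_\mu'(\omega_1)\,\omega_1'=G',\qquad -G'/G^2=\omega_1'+\omega_2'-1.$$

Therefore

$$\int\phi^2d\mu=-\frac{G_\mu'(\omega_1)}{G^2}-1=\frac{\omega_2'-1}{\omega_1'},\qquad\text{and likewise}\qquad \int\psi^2d\nu=\frac{\omega_1'-1}{\omega_2'}.$$

These integrals are nonnegative, so $\omega_1',\omega_2'\ge1$. Their product is $(1-1/\omega_1')(1-1/\omega_2')<1$. $\square$

## 5. Proofs of the theorems

**Proof of Theorem 2.** Put

$$p=G(x)\big(\omega_1(x)-A_N\big),\qquad q=G(x)\big(\omega_2(x)-U_N^*B_NU_N\big).$$

For large $N$ these matrices are invertible. By (1) and the definitions in Lemma 5,

$$p+q-I=G(x)(x-X_N),\qquad p^{-1}-I=\phi(A_N),\qquad q^{-1}-I=U_N^*\psi(B_N)U_N .$$

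Some open interval around $\omega_1(x)$ misses $\operatorname{supp}\mu$ and, for all large $N$, misses $\operatorname{sp}A_N$. Outside that interval $\phi$ is bounded and continuous. So the matrices $\phi(A_N)$ are uniformly bounded, and weak convergence gives

$$\operatorname{tr}\phi(A_N)\to\int\phi\,d\mu=0,\qquad \operatorname{tr}\phi(A_N)^2\to\int\phi^2d\mu.$$

The same holds for $\psi(B_N)$ and $\nu$. By Proposition 3 and Lemma 5(iii), almost surely $r\big(\phi(A_N)U_N^*\psi(B_N)U_N\big)<1$ for all large $N$.

Lemma 4 now shows that $x-X_N$ is invertible and that

$$\operatorname{neg}\big(G(x)(x-X_N)\big)=\operatorname{neg}(p)+\operatorname{neg}(q).$$

For real $y\notin\operatorname{sp}M$, the number $\operatorname{neg}\big(G(x)(y-M)\big)$ equals $n_M(y)$ if $G(x)>0$, and equals $N-n_M(y)$ if $G(x)<0$. This gives (3). $\square$

**Proof of Theorem 1.** The norms of $A_N$ and $B_N$ are uniformly bounded. Call $x\in\mathbb R\setminus K$ *regular* if $G(x)\ne0$ and $x\notin O$. The functions $G,\omega_1,\omega_2$ are nonconstant and meromorphic on $\mathbb C\setminus K$, and there are finitely many spikes. So the nonregular points, which include $O$, do not accumulate in $\mathbb R\setminus K$.

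At a regular point $x$, the number $\omega_1(x)$ is not a spike of $A_N$, and by Lemma 5 it lies outside $\operatorname{supp}\mu$. The same is true of $\omega_2(x)$, $B_N$ and $\nu$. Thus Theorem 2 applies at $x$. We work on the almost sure event where its conclusion holds at every rational regular point.

Fix $\rho\in\mathbb R\setminus K$. We claim that there is $\varepsilon_0>0$ such that, for all rational $x,y$ with $\rho-\varepsilon_0<x<\rho<y<\rho+\varepsilon_0$,

$$n_{X_N}(x)-n_{X_N}(y)=m(\rho)\quad\text{for all large }N. \tag{5}$$

If $\varepsilon_0$ is small, then $x$ and $y$ are regular, so (3) holds at both for large $N$.

Suppose that $\omega_1(\rho)$ is finite. By Lemma 5(i), for small $\varepsilon_0$ the interval $[\omega_1(x),\omega_1(y)]$ contains $\omega_1(\rho)$ in its interior, misses $\operatorname{supp}\mu$, and contains no spike of $A_N$ except possibly $\omega_1(\rho)$. Hence, for large $N$,

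$$n_{A_N}(\omega_1(x))-n_{A_N}(\omega_1(y))=m_A(\omega_1(\rho)). \tag{6}$$

The analogous identity holds for $B_N$ if $\omega_2(\rho)$ is finite. There are now two cases.

- If $G(\rho)\ne0$, then both $\omega_j(\rho)$ are finite and $G$ has constant sign near $\rho$. Subtracting (3) at $y$ from (3) at $x$ gives (5).
- If $G(\rho)=0$, then exactly one $\omega_j$ has a pole at $\rho$. Say it is $\omega_2$; the other case is symmetric. By Lemma 5(ii), for $t\neq\rho$ near $\rho$ the number $\omega_2(t)$ has the sign of $G(t)$, and $|\omega_2(t)|>\sup_N\|B_N\|$. Thus $n_{B_N}(\omega_2(t))=N\mathbf 1_{\{G(t)<0\}}$, and the last two terms of (3) cancel. Since $m_B(\infty)=0$, (5) follows from (6).

This proves the claim.

For $0<\varepsilon<\varepsilon_0$, the interval $(\rho-\varepsilon,\rho+\varepsilon)$ contains one interval $(x,y]$ as in the claim and is contained in another. For large $N$ both contain exactly $m(\rho)$ eigenvalues of $X_N$. This proves (a).

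For (b), let $R=\sup_N(\|A_N\|+\|B_N\|)$, so that $\operatorname{sp}X_N\subset[-R,R]$. From the set $\{t\in[-R,R]:\operatorname{dist}(t,K)\ge\eta\}$ remove the intervals $(\rho-\varepsilon,\rho+\varepsilon)$ with $\rho\in O$ and $\operatorname{dist}(\rho,K)\ge\eta$. What remains is compact and disjoint from $K\cup O$. By (a), each of its points has a neighbourhood that contains no eigenvalue of $X_N$ for large $N$. Finitely many such neighbourhoods cover it, which proves (b). $\square$

**Remark.** The proof is unchanged if the spikes depend on $N$ and converge to points outside the respective supports. It is also unchanged if $A_N,B_N$ are real symmetric and $U_N$ is Haar orthogonal, with real scalars in Section 2.
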